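\documentclass{amsart}
\usepackage[letterpaper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathcal{R}_\pi}
\newcommand{\Colo}{\mathcal{R}_\pi^{\times}}
\newcommand{\Colmax}{\mathcal{R}_\pi^{\max}}
\newcommand{\T}{\mathcal{T}_\pi}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\rk}{\mathbf{rk}}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\IPC}{IPC}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\renewcommand{\emptyset}{\varnothing}

\title{Colored transversals and volumes of multimatroids}
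\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clader, Damiolini, Eur, Huang, and Li proved that certain intersection numbers on the $\pi$-colored fan count colored transversals, and that the top power of the divisor of a multimatroid computes the volume of its independence polytopal complex. We give short proofs of both theorems in full generality. The first is derived directly from the defining relations of the Chow ring, using inclusion--exclusion and Hall's marriage theorem. The second then follows from the multilinearity of mixed volume.
\end{abstract}

\maketitle

\section{Introduction}

Intersection numbers on permutohedral varieties and their relatives are often governed by matchings. In type $A$, this goes back to Postnikov's volume formula for generalized permutohedra \cite{Pos}, which was extended to Chow rings of matroids and polymatroids in \cite{BES,EL}. The type-$B$ formula, a count of signed transversals, is due to Eur--Fink--Larson--Spink \cite{EFLS}. Clader--Damiolini--Eur--Huang--Li \cite{CDEHL} generalized it to a family of fans, usually not complete, that are adapted to Bouchet's multimatroids \cite{Bou} and whose Chow rings include those of the moduli spaces $\overline{\mathcal{L}}^r_n$ of rational curves with cyclic action \cite{CDLR}. The purpose of this note is to prove the two main theorems of \cite{CDEHL} by a direct calculation.

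To state them, let $E=E_1\sqcup\cdots\sqcup E_n$ be a finite set with $n\geq 1$ and $|E_i|\geq 2$ for all $i$,\footnote{This condition is implicit in \cite{CDEHL} and explicit in \cite{Nat}. If some $E_i$ is a singleton, then $\R^{E_i}/\R\mathbf{1}=0$ and the fan has dimension less than $n$.} and call $\pi(e)\coloneqq i$ the {\bf color} of $e\in E_i$. A subset of $E$ is {\bf colored} if its elements have distinct colors. We write $\Col$, $\Colo$, and $\Colmax$ for the collections of all colored sets, the nonempty ones, and those of size $n$. The {\bf $\pi$-colored fan} $\Sigma^\pi$ lies in $\prod_i\R^{E_i}/\R\mathbf{1}$, and each of its cones is spanned by the indicator vectors of the members of a chain in $\Colo$. Its Chow ring, recalled in Section~\ref{sec:fan}, has generators $x_Z$ for $Z\in\Colo$ and a degree map $\int_{\Sigma^\pi}$. For any $S\subseteq E$, put
\[
h_S\coloneqq\sum_{\substack{Z\in\Colo\\ Z\cap S\neq\emptyset}}x_Z .
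\]
A {\bf transversal} of a family $(S_i)_{i\in I}$ of subsets of $E$ is the image of an injection $\iota\colon I\to E$ with $\iota(i)\in S_i$ for all $i$. Let $\T(S_1,\ldots,S_n)\subseteq\Colmax$ be the set of colored transversals of $(S_1,\ldots,S_n)$.

\begin{mainthm}\label{thm:A}
All subsets $S_1,\ldots,S_n\subseteq E$, distinct or not, satisfy
\[
\int_{\Sigma^\pi}h_{S_1}\cdots h_{S_n}=|\T(S_1,\ldots,S_n)|.
\]
\end{mainthm}

For colored sets $S_i$, this is \cite[Theorem A]{CDEHL}. The second theorem concerns $\R$-multimatroids, a class of real-valued rank functions on $\Col$ that includes all multimatroids. Each such $\M$ has a divisor $D_\M$ and an independence polytopal complex $\IPC(\M)$; see Section~\ref{sec:multimatroids}. The following is \cite[Theorem B]{CDEHL}, in the stronger form given in \cite[Theorem 5.1]{CDEHL}.

\begin{mainthm}\label{thm:B}
Every $\R$-multimatroid $\M$ on $(E,\pi)$ satisfies
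\[
\int_{\Sigma^\pi}(D_\M)^n=\Vol(\IPC(\M)).
\]
\end{mainthm}

The proof in \cite{CDEHL}, which is the only one we know for general $\pi$, starts with Theorem~\ref{thm:B}. It characterizes the cubical divisors on $\Sigma^\pi$, identifies their normal complexes with independence polytopal complexes, applies the volume theorem of Nathanson--Ross \cite{NR}, and extends the result to all $\M$ by polynomiality. Theorem~\ref{thm:A} is then extracted with the help of \cite{ABD,EL}. In type $B$, where all $|E_i|=2$ and the fan is complete, \cite{EFLS} obtains the formula from a Hirzebruch--Riemann--Roch-type theorem, and Thawinrak \cite{Tha} computes the volumes by applying Postnikov's results in each orthant.

We proceed in the opposite order. The main observation is that
\[
\prod_{e\in U}\big(h_{S_e}-h_{\{e\}}\big)=0\qquad\text{whenever $U\neq\emptyset$ and $e\in S_e\subseteq U$ for all $e\in U$},
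\]
simply because no monomial in the product is supported on a chain. Expanding this identity and applying Hall's theorem proves Theorem~\ref{thm:A} when $S_1\cup\cdots\cup S_n$ is colored, and a deletion recursion does the rest. For Theorem~\ref{thm:B}, the only further input is textbook convexity. Neither normal complexes nor the toric correspondence between degrees and volumes is needed, and no known case of either theorem is assumed.

\begin{remark}
The closest precedents for our method are the following. In \cite[Section 6]{CDEHL}, Theorem~\ref{thm:A} is computed directly on $\overline{\mathcal{L}}^r_n$ for nested sets, with a sketch for pairwise disjoint sets. Our Lemma~\ref{lem:relations}(a) comes from that section, and it also appears in Nathanson's Gr\"obner basis for $A^*(\Sigma^\pi)$ \cite{Nat}. Larson \cite{Lar} gave an elementary proof of the analogous Hall--Rado formula of \cite{EL} for augmented Chow rings of matroids, by straightening monomials and checking that the formula respects the relations. Lemma~\ref{lem:relations}(b) is modeled on one of those relations, and the identity displayed above is a relative of another, $(h_F-h_{F\vee G})(h_G-h_{F\vee G})=0$. Finally, the idea of passing between the two theorems through mixed volumes of simplices is taken from \cite[Section 5]{CDEHL}.
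\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:fan} establishes two lemmas about the Chow ring, which are all that Theorem~\ref{thm:A} requires. Section~\ref{sec:multimatroids} defines the terms in Theorem~\ref{thm:B} and proves two standard facts about polytopes. Both theorems are proved in Section~\ref{sec:proofs}.

\section{The \texorpdfstring{$\pi$}{pi}-colored fan}\label{sec:fan}

\subsection{The Chow ring}
The Chow ring of a unimodular fan is its Stanley--Reisner ring modulo the global linear functions. Thus $A^*(\Sigma^\pi)$ is the quotient of $\Z[x_Z\mid Z\in\Colo]$ by the relations
\begin{align}
x_Zx_{Z'}&=0 &&\text{if $Z\not\subseteq Z'$ and $Z'\not\subseteq Z$},\label{eq:quadratic}\\
y_e&=y_f &&\text{if $\pi(e)=\pi(f)$},\label{eq:linear}
\end{align}
where $y_e\coloneqq h_{\{e\}}=\sum_{Z\ni e}x_Z$. The {\bf degree map} $\int_{\Sigma^\pi}$ is the linear functional on $A^n(\Sigma^\pi)\otimes\R$ that takes the value $1$ on $x_{Z_1}\cdots x_{Z_n}$ for every chain $Z_1\subsetneq\cdots\subsetneq Z_n$ in $\Colo$. For $U\subseteq E$, we abbreviate
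\[
y_U\coloneqq\prod_{e\in U}y_e .
\]
Note that $y_\emptyset=1$, whereas $h_\emptyset=0$.

\begin{lemma}\label{lem:relations}
The following hold in $A^*(\Sigma^\pi)$.
\begin{enumerate}
\item[(a)] If $\pi(e)\in\pi(Z)$, then $y_ex_Z=0$.
\item[(b)] If $S,U\subseteq E$, then $y_Uh_S=y_Uh_{S\setminus U}$.
\item[(c)] If $T\in\Colmax$, then $\int_{\Sigma^\pi}y_T=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ be the element of $Z$ with color $\pi(e)$, and let $f$ be another element of $E$ with that color. A colored set containing $f$ omits $g$, so it is incomparable with $Z$. Hence $y_ex_Z=y_fx_Z=0$ by \eqref{eq:linear} and \eqref{eq:quadratic}.

(b) The difference $h_S-h_{S\setminus U}$ is a sum of generators $x_Z$ with $Z\cap U\neq\emptyset$, and $y_U$ annihilates these by (a).

(c) Write $T=\{e_1,\ldots,e_n\}$ and $T_i=\{e_1,\ldots,e_i\}$. In the product $x_{T_1}\cdots x_{T_{i-1}}y_{e_i}\cdots y_{e_n}$, expand $y_{e_i}=\sum_{Z\ni e_i}x_Z$. A nonzero term has $Z\supseteq T_i$ by \eqref{eq:quadratic}, and $Z$ avoids the colors of $e_{i+1},\ldots,e_n$ by (a), so $Z=T_i$. We may therefore replace $y_{e_i}$ by $x_{T_i}$. Doing so for $i=1,\ldots,n$ in turn gives $y_T=x_{T_1}\cdots x_{T_n}$.
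\end{proof}

\subsection{Products along a transversal}
The next lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
Let $U\subseteq E$, and suppose that $e\in S_e\subseteq U$ for each $e\in U$. Then
\[
\prod_{e\in U}h_{S_e}=y_U .
\]
\end{lemma}

\begin{proof}
We induct on $|U|$, both sides being $1$ when $U=\emptyset$. For $U\neq\emptyset$, we claim that
\begin{equation}\label{eq:key}
\prod_{e\in U}(h_{S_e}-y_e)=0.
\end{equation}
Indeed, this product is the sum of the monomials $\prod_{e\in U}x_{Z_e}$ in which each $Z_e$ meets $S_e$ but omits $e$. If such a monomial is nonzero, then the sets $Z_e$ form a chain. The smallest of them contains some $f\in U$, and then $f\in Z_f$, a contradiction.

Expanding \eqref{eq:key} gives
\[
\prod_{e\in U}h_{S_e}=\sum_{\emptyset\neq V\subseteq U}(-1)^{|V|+1}\,y_V\prod_{e\in U\setminus V}h_{S_e}.
\]
For each nonempty $V$, Lemma~\ref{lem:relations}(b) and the inductive hypothesis for $U\setminus V$ yield
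\[
y_V\prod_{e\in U\setminus V}h_{S_e}=y_V\prod_{e\in U\setminus V}h_{S_e\setminus V}=y_V\,y_{U\setminus V}=y_U .
\]
Since the signs $(-1)^{|V|+1}$ add up to $1$, the lemma follows.
\end{proof}

\begin{example}
Take $E=\{1,\bar1\}\sqcup\{2,\bar2\}$ and $S_1=S_2=U=\{1,2\}$. Then \eqref{eq:key} reads
\[
(h_U-y_1)(h_U-y_2)=\big(x_{\{2\}}+x_{\{\bar1,2\}}\big)\big(x_{\{1\}}+x_{\{1,\bar2\}}\big)=0.
\]
As $y_1h_U=y_2h_U=y_1y_2$, we find $h_U^2=y_1y_2$.
\end{example}

\section{Multimatroids}\label{sec:multimatroids}

This section is used only for Theorem~\ref{thm:B}. Its definitions are those of \cite{CDEHL}, and its two lemmas are known; we include their short proofs.

\subsection{Divisors and independence polytopes}
For $T\in\Colmax$, let $\{v_e\}_{e\in T}$ be the standard basis of $\R^T$, and let $\Vol_T$ be $n!$ times Lebesgue measure on $\R^T$. For $Z\subseteq T$ and $p\in\R^T$, write $p(Z)=\sum_{e\in Z}p_e$, and let $\Delta_Z\subseteq\R^T$ be the convex hull of $0$ and the $v_e$ with $e\in Z$. Thus $\Vol_T(\Delta_T)=1$.

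\begin{definition}
An {\bf $\R$-multimatroid} $\M$ is a weakly increasing function $\rk\colon\Col\to\R$ such that $\rk(\emptyset)=0$ and
\[
\rk(Y\cup Z)+\rk(Y\cap Z)\leq\rk(Y)+\rk(Z)\qquad\text{whenever $Y\cup Z$ is colored}.
\]
Its {\bf divisor} is $D_\M\coloneqq\sum_{Z\in\Colo}\rk(Z)x_Z$. Its {\bf independence polytopal complex} $\IPC(\M)$ is glued from the polytopes
\[
\IP(\M(T))\coloneqq\{p\in\R^T_{\geq0}\mid p(Z)\leq\rk(Z)\text{ for all }Z\subseteq T\},\qquad T\in\Colmax,
\]
and its volume is $\Vol(\IPC(\M))\coloneqq\sum_{T\in\Colmax}\Vol_T(\IP(\M(T)))$.
\end{definition}

We identify $\M$ with its rank function, so that the $\R$-multimatroids form a convex cone in $\R^{\Colo}$.

\begin{example}\label{ex:US}
For $S\subseteq E$, the function $\U_S(Z)\coloneqq\min(1,|Z\cap S|)$ is an $\R$-multimatroid with
\[
D_{\U_S}=h_S\qquad\text{and}\qquad\IP(\U_S(T))=\Delta_{S\cap T}.
\]
These functions span $\R^{\Colo}$. Indeed, for $Y\in\Colo$, the difference $\U_E-\U_{E\setminus Y}$ is the indicator function of $\{Z\in\Colo\mid Z\subseteq Y\}$, and these indicator functions form a basis by triangularity.
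\end{example}

The following lemma and its proof, the greedy algorithm, go back to Edmonds \cite{Edm}.

\begin{lemma}\label{lem:linear}
For $T\in\Colmax$, the map $\M\mapsto\IP(\M(T))$ takes nonnegative linear combinations to the corresponding Minkowski combinations.
\end{lemma}

\begin{proof}
It suffices to show that the support function of $\IP(\M(T))$, evaluated at a fixed $w\in\R^T$, is linear in $\rk$. Let $w_1\geq\cdots\geq w_k$ be the positive coordinates of $w$, in positions $e_1,\ldots,e_k$, and put $w_{k+1}=0$ and $T_i=\{e_1,\ldots,e_i\}$. Every $p\in\IP(\M(T))$ satisfies
\[
\langle w,p\rangle\leq\sum_{i=1}^k(w_i-w_{i+1})\,p(T_i)\leq\sum_{i=1}^k(w_i-w_{i+1})\,\rk(T_i).
\]
Equality holds throughout at the point $q\geq0$ with $q_{e_i}=\rk(T_i)-\rk(T_{i-1})$ and all other coordinates zero. For $e_i\in Z\subseteq T$, submodularity gives $q_{e_i}\leq\rk(Z\cap T_i)-\rk(Z\cap T_{i-1})$, and these inequalities telescope to $q(Z)\leq\rk(Z\cap T_k)\leq\rk(Z)$. So $q\in\IP(\M(T))$, and the support function equals the rightmost sum, which is linear in $\rk$.
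\end{proof}

\subsection{Mixed volumes}
We use the following classical facts \cite[Chapter 5]{Sch}. The mixed volume $\MV(P_1,\ldots,P_n)$ of nonempty polytopes in $\R^T$ is nonnegative. In each argument, it is monotone under inclusion and linear under nonnegative Minkowski combinations. With our normalization,
\[
\MV(P,\ldots,P)=\Vol_T(P)\qquad\text{and}\qquad\MV([0,u_1],\ldots,[0,u_n])=|\det(u_1,\ldots,u_n)|.
\]
These already determine the mixed volumes of coordinate simplices, a computation due to Postnikov \cite{Pos}.

\begin{lemma}\label{lem:simplices}
For $S_1,\ldots,S_n\subseteq T\in\Colmax$, the mixed volume $\MV(\Delta_{S_1},\ldots,\Delta_{S_n})$ is $1$ if $T$ is a transversal of $(S_1,\ldots,S_n)$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
If there are distinct elements $e_i\in S_i$, then the inclusions $[0,v_{e_i}]\subseteq\Delta_{S_i}\subseteq\Delta_T$ bound the mixed volume by $1$ from both sides. If not, then the inclusions $\Delta_{S_i}\subseteq\sum_{e\in S_i}[0,v_e]$ bound it above by
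\[
\sum_{e_1\in S_1,\,\ldots,\,e_n\in S_n}|\det(v_{e_1},\ldots,v_{e_n})|=0.\qedhere
\]
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}
Recall Hall's theorem \cite{Hall}: a finite family of finite sets with no transversal has a subfamily of some size $k$ whose union has fewer than $k$ elements.

We induct on the size of $X\coloneqq S_1\cup\cdots\cup S_n$. At least one of the following three cases applies, and only the last uses the inductive hypothesis.

\smallskip
\noindent\emph{Case 1: $X$ is colored and $(S_1,\ldots,S_n)$ has a transversal.}
Since $|X|\leq n$, the only transversal is $X$ itself, so $|\T(S_1,\ldots,S_n)|=1$. Indexing the sets $S_i$ by their representatives in $X$, we get $h_{S_1}\cdots h_{S_n}=y_X$ from Lemma~\ref{lem:key}. This has degree $1$ by Lemma~\ref{lem:relations}(c).

\smallskip
\noindent\emph{Case 2: $(S_1,\ldots,S_n)$ has no transversal.}
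Choose a minimal subfamily $(S_i)_{i\in I}$ with no transversal, let $U$ be its union, and pick $j\in I$. Hall's theorem and minimality give $|U|<|I|$. The family $(S_i)_{i\in I\setminus\{j\}}$ has a transversal, which must therefore be all of $U$. By Lemmas~\ref{lem:key} and~\ref{lem:relations}(b),
\[
\prod_{i\in I}h_{S_i}=y_Uh_{S_j}=y_Uh_\emptyset=0,
\]
so both sides of the theorem vanish.

\smallskip
\noindent\emph{Case 3: $X$ contains distinct elements $e$ and $f$ of the same color.}
Consider the following linear condition on a function $F$ of $W\subseteq\{e,f\}$:
\begin{equation}\label{eq:deletion}
F(\emptyset)=F(\{e\})+F(\{f\})-F(\{e,f\}).
\end{equation}
It holds whenever $F(W)$ depends only on the intersection of $W$ with a fixed colored set, because that set omits $e$ or $f$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
\begin{align*}
H(W)&\coloneqq h_{S_1\setminus W}\cdots h_{S_n\setminus W}
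=\sum_{(Z_1,\ldots,Z_n)}\big[Z_i\cap S_i\not\subseteq W\text{ for all }i\big]\,x_{Z_1}\cdots x_{Z_n},\\
N(W)&\coloneqq|\T(S_1\setminus W,\ldots,S_n\setminus W)|
=\sum_{T\in\T(S_1,\ldots,S_n)}\big[T\cap W=\emptyset\big],
\end{align*}
where, by \eqref{eq:quadratic}, the first sum runs over tuples of pairwise comparable members of $\Colo$. Each summand depends only on the intersection of $W$ with a colored set: the largest $Z_i$ in the first sum, and $T$ in the second. Hence $H$ and $N$ both satisfy \eqref{eq:deletion}. By induction, $\int_{\Sigma^\pi}H(W)=N(W)$ for the three nonempty sets $W$, so the same holds for $W=\emptyset$.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
For $\R$-multimatroids $\M_1,\ldots,\M_n$, put
\[
\Phi(\M_1,\ldots,\M_n)\coloneqq\int_{\Sigma^\pi}D_{\M_1}\cdots D_{\M_n}-\sum_{T\in\Colmax}\MV\big(\IP(\M_1(T)),\ldots,\IP(\M_n(T))\big).
\]
When $\M_i=\U_{S_i}$ for all $i$, both the integral and the sum equal $|\T(S_1,\ldots,S_n)|$, by Theorem~\ref{thm:A} and Lemma~\ref{lem:simplices} respectively. By Lemma~\ref{lem:linear}, $\Phi$ respects nonnegative linear combinations in each argument, so it vanishes whenever every argument is a nonnegative combination of the $\U_S$.

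Since the $\U_S$ span $\R^{\Colo}$ (Example~\ref{ex:US}), an arbitrary $\M_i$ satisfies $\M_i+\M_i^-=\M_i^+$ for two such nonnegative combinations $\M_i^\pm$. Therefore
\[
\Phi(\ldots,\M_i,\ldots)=\Phi(\ldots,\M_i^+,\ldots)-\Phi(\ldots,\M_i^-,\ldots).
\]
Applying this to each argument in turn shows that $\Phi$ is identically zero. The equation $\Phi(\M,\ldots,\M)=0$ is Theorem~\ref{thm:B}.\qed

\end{document}
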